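\documentclass[a4paper,11pt,fleqn,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{A short proof of the hierarchical mean-field limit\\
for the Cannings process in random environment}
\author{Claude}
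\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greven, den Hollander and Klimovsky showed that the $k$-block averages of the hierarchical
Cannings process in a quenched random environment, observed on time scale $N^k$, converge as
$N\to\infty$ to a McKean-Vlasov process whose volatility $d_k$ obeys an explicit recursion. We
give a short and self-contained proof of this theorem. It uses no local equilibria, no spatial
coalescent, no coupling and no approximation by systems with finitely many levels.

The core of the proof is one \emph{quadratic test function} per block, which gives a linear
relation between the variance of the types in that block and the variance in its parent block.
Solving these relations up the tree produces the recursion. The argument works in a \emph{fixed
environment}. The law of the environment enters only through the ergodic theorem, and a first
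moment suffices.
\end{abstract}

\section{Introduction}
\label{s.intro}

\subsection{Motivation and goal}

The hierarchical Cannings process describes a multi-type population whose colonies are the leaves
of an $N$-ary tree. Individuals migrate within blocks of every size, and from time to time a whole
block is mixed and a fraction of it is replaced by the offspring of one individual. The process was
introduced by Greven, den Hollander, Kliem and Klimovsky~\cite{GHKK14}. Greven, den Hollander and
Klimovsky~\cite{GHK18} gave each block its own random resampling measure. Their main theorem
\cite[Section~3.2.3, ``Hierarchical mean-field limit and renormalization'']{GHK18} identifies the
limit of the block averages as $N\to\infty$.

Theorems of this kind are usually proved with the \emph{finite-system scheme} of Cox and
Greven~\cite{CG90}, in the multi-scale form developed by Dawson and Greven~\cite{DG93} and Dawson,
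Greven and Vaillancourt~\cite{DGV95}. (See Greven, den Hollander and Oomen~\cite{GHO21} for a later
instance. A treatment of the continuum hierarchical group is announced in \cite{GH26}.) One shows
that the sub-blocks of a block are in local equilibrium, first for one level, then for two, then
for finitely many, and finally one compares with the infinite system. For the Cannings process this
occupies \cite[Sections~6--8]{GHKK14}. The proof in \cite[Section~6]{GHK18} describes how to adapt
those sections to the random environment, with additional truncations and couplings. We know of no
other proof.

The \emph{goal} of the present paper is two-fold:
\begin{itemize}
\item[(1)] To prove the theorem directly from the generator, for all levels at once.
\item[(2)] To separate the \emph{dynamics}, which can be analyzed in a fixed environment, from the
\emph{averaging} over the environment.
\end{itemize}
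The other results of \cite{GHK18} are neither used nor reproved.

\subsection{Summary of the argument}

Fix a function $\phi$ of the type. Let $u_\zeta$ and $V_\zeta$ be the mean and the variance of
$\phi$ in a block $\zeta$, and let $\zeta'$ be the parent block. The proof has three parts.
\begin{itemize}
\item[(1)] A Taylor expansion shows that the resampling below a $k$-block $\xi$ affects $u_\xi$
only through one quantity $A_\xi$, a weighted sum of variances of sub-blocks. The task is to replace
$A_\xi$ by $d_kV_\xi$ inside time integrals.
\item[(2)] For a sub-block $\zeta$, the function
\begin{equation}\label{hintro}
h_\zeta=V_\zeta+\tfrac12(u_\zeta-u_{\zeta'})^2
\end{equation}
is bounded, so its drift averages to zero over long times. This drift is \emph{linear} in
$A_\zeta$, $V_\zeta$ and $V_{\zeta'}$. Eliminating $V_\zeta$, level by level, replaces $A_\xi$ by
$D_\xi V_\xi$, where the number $D_\xi$ is an explicit function of the environment.
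\item[(3)] The ergodic theorem gives $D_\xi\to d_k$.
\end{itemize}

Several ideas are borrowed. The closest in spirit is the work of Chen, Choi and Cox~\cite{CCC16},
who reduce the convergence of voter model densities to a replacement in the quadratic variation, as
in (1), and verify it through meeting times of dual random walks. Discarding the drift of a bounded
function of fast variables is the perturbed test function method of Kurtz~\cite{K73} and
Papanicolaou, Stroock and Varadhan~\cite{PSV77}; see Ethier and Nagylaki~\cite{EN80} for two time
scales in population genetics. The relation in (2) is a time-averaged counterpart of the equilibrium
variance formula in \cite[Section~6.3]{GHK18}. That two lineages determine $d_k$ is explained
heuristically in \cite[Section~3.2.3]{GHK18}, and is familiar for one level from island models
(Wakeley~\cite{W01}). Our contribution is the observation that \eqref{hintro} closes the
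computation on all levels, so that equilibria are never needed. This relies on the resampling rates
being independent of the state, a restriction that the finite-system scheme does not have.

\subsection{Outline}

Section~\ref{s.model} defines the model and Section~\ref{s.results} states the theorems.
Section~\ref{s.multi} carries out (1) and (2), and Section~\ref{s.env} carries out (3). The only
outside results we need are the multi-parameter ergodic theorem and the standard tightness and
uniqueness criteria for martingale problems. They are stated where they are used. Section numbers
of \cite{GHK18} refer to the arXiv version.

\section{The model}
\label{s.model}

Section~\ref{ss.tree} sets up the tree, Section~\ref{ss.gen} the dynamics in a given environment,
and Section~\ref{ss.re} the law of the environment.

\subsection{The hierarchical group and the full tree}
\label{ss.tree}

For $2\le N\le\infty$, let $\Omega_N$ be the set of finitely supported sequences
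$\eta=(\eta^l)_{l\ge0}$ of integers $0\le\eta^l<N$. A \emph{vertex} of height $|\xi|=j$ is a sequence
$\xi=(\xi^l)_{l\ge j}$ of the same kind. The vertices form a tree $\T_N\subseteq\T_\infty$ with set
of leaves $\Omega_N$. The ancestor $\xi[l]$ of $\xi$ at height $l\ge|\xi|$ is obtained by deleting
the digits with index below $l$, and $\xi'$ denotes the parent of $\xi$. (In \cite{GHK18},
$\eta[k]$ is written $\mathrm{MC}_k(\eta)$.) We write $\zeta\le\xi$ when $\zeta[l]=\xi$ for some
$l$, and $\zeta<\xi$ when moreover $\zeta\ne\xi$. The letter $\eta$ always denotes a leaf. Sums over
vertices run over $\T_N$, with $N$ finite and so large that $\T_N$ contains the vertices under
discussion.

Let $E$ be a compact Polish type space, and give the set $\CP(E)$ of probability measures on $E$ the
weak topology. The \emph{block averages} of a state $x\in\CP(E)^{\Omega_N}$ are
\begin{equation}
y_\xi=N^{-|\xi|}\sum_{\eta\le\xi}x_\eta,\qquad \xi\in\T_N.
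\end{equation}

\subsection{The generator and the martingale problem}
\label{ss.gen}

Fix migration coefficients $c_j>0$, $j\in\N_0$, and a volatility $d_0\ge0$. An \emph{environment} is
a family $(\Lambda^\xi)_{\xi\in\T_\infty}$ of finite measures on $(0,1]$. Put
\begin{equation}
\mu^\xi=\tfrac12\Lambda^\xi((0,1]),\qquad \ell^\xi=\int r^{-2}\Lambda^\xi(\dd r).
\end{equation}
Every environment is assumed to satisfy
\begin{equation}\label{finite}
\ell^\xi<\infty\ \text{ for }|\xi|\ge1,\qquad
\sum_{l\ge1}N_0^{-l}\big(c_l+\ell^{0[l]}\big)<\infty\ \text{ for some }N_0,
\end{equation}
and we take $N\ge N_0$. At the leaves, $\ell^\eta=\infty$ is allowed.

Let $\CF$ be the linear span of the functions
$x\mapsto\langle x_{\eta_1}\otimes\cdots\otimes x_{\eta_n},f\rangle$ with $f\in C(E^n)$. For
$F\in\CF$, define
\begin{equation}\label{gen}
\begin{aligned}
LF(x)={}&\sum_\eta\sum_{l\ge1}c_{l-1}N^{1-l}\int(y_{\eta[l]}-x_\eta)(\dd a)\,
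\frac{\partial F(x)}{\partial x_\eta}[\delta_a]\\
&+d_0\sum_\eta\iint Q_{x_\eta}(\dd a,\dd\tilde a)\,
\frac{\partial^2F(x)}{\partial x_\eta^2}[\delta_a,\delta_{\tilde a}]\\
&+\sum_{\xi}N^{-|\xi|}\int\frac{\Lambda^\xi(\dd r)}{r^2}\int y_\xi(\dd a)\,
\big[F(\Phi_{r,a,\xi}\,x)-F(x)\big].
\end{aligned}
\end{equation}
Here $Q_y(\dd a,\dd\tilde a)=y(\dd a)\delta_a(\dd\tilde a)-y(\dd a)y(\dd\tilde a)$, and
$\Phi_{r,a,\xi}$ replaces $x_\eta$ by $(1-r)y_\xi+r\delta_a$ for all $\eta\le\xi$, leaving the other
components as they are. The three lines describe migration, Fleming-Viot resampling, and
reshuffling-resampling \emph{events} at the vertices $\xi$.

The \emph{hierarchical Cannings process} $X=X^{(N)}$ is a c\`adl\`ag solution of the martingale
problem for $(L,\CF)$. Our proof applies to any such solution. We write $\EE$ for expectation over
$X$ with the environment held fixed, and $Y_\xi(t)$ for $y_\xi$ evaluated at $X(t)$.

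\begin{remark}
In \cite{GHK18} each of the $N^k$ colonies of a $k$-block triggers events with a rate factor
$N^{-2k}$. In \eqref{gen} each block is listed once, which gives the factor $N^{-k}$. Condition
\eqref{finite} expresses the finiteness and growth conditions of
\cite[Sections~2.1.2--2.1.3]{GHK18} for an inhomogeneous environment. It is exactly what makes $LF$
finite for linear $F$ and large $N$. \hfill$\square$
\end{remark}

\subsection{The random environment}
\label{ss.re}

Let the environment $\omega$ have law $\bP$, satisfy \eqref{finite} a.s., and be of the form
$\Lambda^\xi=\lambda_{|\xi|}\chi^\xi(\omega)$ with constants $\lambda_j>0$. Put
$\rho^\xi=\chi^\xi((0,1])$. We assume:
\begin{itemize}
\item[(A1)] The field $(\chi^\xi)_{\xi\in\T_\infty}$ is stationary under sideways translations,
i.e., under digit-wise addition of elements of $\Omega_\infty$.
\item[(A2)] All $\rho^\xi$ have the law of a random variable $\rho$ with $\bE[\rho]<\infty$.
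\item[(A3)] The sigma-algebra at infinity $\bigcap_S\sigma(\rho^\xi\colon\xi\notin S)$, where $S$
runs over the finite subsets of $\T_\infty$, is trivial.
\end{itemize}
In \cite{GHK18} it is assumed in addition that $\bE[\rho]=1$, that $\bE[\rho^2]<\infty$, and that
$\int r^{-1}\Lambda^\eta(\dd r)=\infty$ at the leaves. We do not need this. See
Remark~\ref{r.tail} for a comment on (A3).

\section{Main theorems}
\label{s.results}

Section~\ref{ss.mv} introduces the limit process. Section~\ref{ss.ren} states the theorem of
\cite{GHK18} and the version in a fixed environment from which we derive it.

\subsection{McKean-Vlasov process}
\label{ss.mv}

For $f\in C(E^n)$ and $y\in\CP(E)$, put $F_f(y)=\langle y^{\otimes n},f\rangle$. Given $c,d\ge0$,
$\theta\in\CP(E)$ and a finite measure $\Lambda$ on $(0,1]$, define $G=G_\theta^{c,d,\Lambda}$ on the
span of these functions by
\begin{equation}\label{G}
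\begin{aligned}
GF(y)={}&c\int(\theta-y)(\dd a)\,\frac{\partial F(y)}{\partial y}[\delta_a]
+d\iint Q_y(\dd a,\dd\tilde a)\,\frac{\partial^2F(y)}{\partial y^2}[\delta_a,\delta_{\tilde a}]\\
&+\int\frac{\Lambda(\dd r)}{r^2}\int y(\dd a)\,\big[F((1-r)y+r\delta_a)-F(y)\big].
\end{aligned}
\end{equation}
The \emph{McKean-Vlasov process} $Z_\theta^{c,d,\Lambda}$ is the c\`adl\`ag solution of the
martingale problem for $G$.

Let $\CA$ be the span of the functions $y\mapsto\psi(\langle y,\phi\rangle)$, with $\psi$ a
polynomial and $\phi\in C(E)$, $0\le\phi\le1$. By affine changes of $\phi$ and polarization, $\CA$
is also the span of the products $\prod_{i=1}^n\langle y,\phi_i\rangle$ with $\phi_i\in C(E)$. So
$\CA$ is an algebra, and it is dense in $C(\CP(E))$ by the Stone-Weierstrass theorem. The following
fact is well known.

\begin{proposition}[{\bf Uniqueness of the limit}]\label{p.unique}
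$G$ maps $\CA$ into $C(\CP(E))$. A c\`adl\`ag solution of the martingale problem for $(G,\CA)$ solves
it for all $F_f$, and its law is determined by its initial law. \hfill$\square$
\end{proposition}

\subsection{Renormalization via block averages}
\label{ss.ren}

Define the \emph{volatility constants} by
\begin{equation}\label{dk}
d_{j+1}=\bE\big[\Gamma_j\big(\tfrac12\lambda_j\rho+d_j\big)\big],\qquad
\Gamma_j(b)=\frac{c_jb}{c_j+b},\qquad j\in\N_0.
\end{equation}
The symbol $\Rightarrow$ denotes weak convergence as $N\to\infty$ in the Skorokhod space of
c\`adl\`ag paths $[0,\infty)\to\CP(E)$.

\begin{theorem}[{\bf Hierarchical mean-field limit, \cite{GHK18}}]\label{t.main}
Assume {\rm(A1)--(A3)}. Let $X^{(N)}(0)$ be the restriction to $\Omega_N$ of an i.i.d.\ field on
$\Omega_\infty$ with mean $\theta\in\CP(E)$. Then, for $\bP$-a.e.\ $\omega$, all $k\in\N_0$ and all
$\eta\in\Omega_\infty$,
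\begin{equation}
\big(Y_{\eta[k]}(tN^k)\big)_{t\ge0}\ \Rightarrow\ Z_\theta^{c_k,d_k,\Lambda^{\eta[k]}(\omega)},
\end{equation}
where the limit starts from $\theta$ when $k\ge1$ and from $X_\eta(0)$ when $k=0$. \hfill$\square$
\end{theorem}

In a fixed environment, the role of $d_k$ is played by the $N$-dependent numbers
\begin{equation}\label{D}
D_\eta=d_0\ \text{ at the leaves},\qquad
D_\gamma=\frac1N\sum_{\zeta\colon\zeta'=\gamma}\Gamma_j\big(\mu^\zeta+D_\zeta\big)
\ \text{ for }|\gamma|=j+1.
\end{equation}
This is the series and parallel law for conductances: $\mu^\zeta$ is in parallel with $D_\zeta$, the
result is in series with $c_j$, and the children are averaged.

Given a vertex $\xi$, let $U$ be a uniformly chosen leaf of $\T_N$ below $\xi$, and write $\Av_\xi$
for expectation over $U$. Then $U[j]$ is uniform on the vertices of height $j$ below $\xi$.

\begin{definition}[{\bf Regular environment}]\label{d.reg}
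An environment is \emph{regular} when, for every vertex $\xi\in\T_\infty$, the following hold as $N$
varies:
\begin{itemize}
\item[{\rm(a)}] $\mu^{U[j]}$ is uniformly integrable for $0\le j\le|\xi|$.
\item[{\rm(b)}] $\ell^{U[j]}$ is tight for $1\le j\le|\xi|$. \hfill$\square$
\end{itemize}
\end{definition}

\begin{theorem}[{\bf Fixed environment}]\label{t.fixed}
Fix a regular environment and a vertex $\xi$ of height $k\in\N_0$. Suppose that, as $N\to\infty$,
$D_\xi\to d\in[0,\infty)$, $Y_{\xi'}(0)\to\theta$ in probability, and the law of $Y_\xi(0)$ converges
to $\pi$. Then
\begin{equation}
\big(Y_\xi(tN^k)\big)_{t\ge0}\ \Rightarrow\ Z_\theta^{c_k,d,\Lambda^\xi}
\quad\text{with initial law }\pi.
\end{equation}
The finite-dimensional distributions converge as well. \hfill$\square$
\end{theorem}

\section{Multi-scale analysis in a fixed environment}
\label{s.multi}

In this section we prove Theorem~\ref{t.fixed} and work under its assumptions.
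Section~\ref{ss.block} computes the generator on one block and its parent, Section~\ref{ss.balance}
performs the replacement of $A_\xi$, and Section~\ref{ss.limit} passes to the limit.

\subsection{One block and its parent}
\label{ss.block}

Fix $\phi\in C(E)$ with $0\le\phi\le1$. For a vertex $\zeta$ of height $j$, define the following
functions of the state:
\begin{equation}
\begin{aligned}
&u_\zeta=\langle y_\zeta,\phi\rangle,\qquad V_\zeta=\langle y_\zeta,\phi^2\rangle-u_\zeta^2,\\
&A_\zeta=d_0N^{-j}\sum_{\eta\le\zeta}V_\eta+\sum_{\gamma<\zeta}N^{|\gamma|-j}\mu^\gamma V_\gamma,\\
&J_\zeta\psi=\int\frac{\Lambda^\zeta(\dd r)}{r^2}\int y_\zeta(\dd a)\,
\big[\psi\big(u_\zeta+r(\phi(a)-u_\zeta)\big)-\psi(u_\zeta)\big].
\end{aligned}
\end{equation}
Here $\psi$ is a polynomial. If its degree is at most $2$, then
$J_\zeta\psi=\mu^\zeta V_\zeta\psi''$. Note that $A_\eta=d_0V_\eta$ at the leaves, and
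\begin{equation}\label{Arec}
A_\gamma=\frac1N\sum_{\zeta\colon\zeta'=\gamma}\big(A_\zeta+\mu^\zeta V_\zeta\big),\qquad|\gamma|\ge1.
\end{equation}
Errors will be measured by the numbers
\begin{equation}
\begin{aligned}
&m_\zeta=d_0+\sum_{\gamma\le\zeta}N^{|\gamma|-j}\mu^\gamma,\qquad
\kappa_\zeta=\sum_{l>j}N^{j-l}\big(c_l+\ell^{\zeta[l]}\big),\\
&\eps_\zeta=\kappa_\zeta+(m_\zeta+m_{\zeta'})/N.
\end{aligned}
\end{equation}
Since $0\le V_\gamma\le1$, we have $0\le A_\zeta\le A_\zeta+\mu^\zeta V_\zeta\le m_\zeta$. For fixed
$\zeta$, regularity implies that $m_\zeta=d_0+\sum_{i\le j}\Av_\zeta[\mu^{U[i]}]$ is bounded in $N$.
Also $\kappa_\zeta\to0$, by \eqref{finite} and dominated convergence, because $\zeta[l]=0[l]$ for
large $l$. In particular,
\begin{equation}\label{top}
\sup_Nm_\xi<\infty,\qquad\kappa_\xi\to0,\qquad\eps_\xi\to0.
\end{equation}

The next lemma says that on time scale $N^j$ the parent of a $j$-block is frozen, and that the
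resampling inside the block acts only through $A_\zeta$ and $J_\zeta$.

\begin{lemma}[{\bf Generator on a block}]\label{l.gen}
Let $\Psi$ be a polynomial in two variables, $|\zeta|=j$, $u=u_\zeta$ and $v=u_{\zeta'}$. Then
\begin{equation}\label{block}
N^jL\Psi(u,v)=c_j(v-u)\,\partial_1\Psi(u,v)+A_\zeta\,\partial_1^2\Psi(u,v)
+J_\zeta\Psi(\cdot,v)+O(\eps_\zeta),
\end{equation}
where the constant in $O(\cdot)$ depends on $\Psi$ only. \hfill$\square$
\end{lemma}

\begin{proof}
We go through the terms of \eqref{gen}, each multiplied by $N^j$. All Taylor expansions take place in
$[0,1]^2$.

\medskip\noindent
{\bf Step 1: Migration.} The term with index $l$ conserves the averages of all blocks of height at
least $l$. So $u$ and $v$ have velocities
\[
\sum_{l>j}c_{l-1}N^{j+1-l}(u_{\zeta[l]}-u)\qquad\text{and}\qquad
\sum_{l>j+1}c_{l-1}N^{j+1-l}(u_{\zeta[l]}-v).
\]
The term $l=j+1$ gives $c_j(v-u)\partial_1\Psi$, and the others give $O(\kappa_\zeta)$.

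\medskip\noindent
{\bf Step 2: Fleming-Viot resampling.} A leaf $\eta\le\zeta$ contributes
$d_0N^{-j}V_\eta(\partial_1+N^{-1}\partial_2)^2\Psi$. Each of the fewer than $N^{j+1}$ other leaves
below $\zeta'$ contributes $O(d_0N^{-j-2})$. The total is
$d_0N^{-j}\sum_{\eta\le\zeta}V_\eta\,\partial_1^2\Psi+O(d_0/N)$.

\medskip\noindent
{\bf Step 3: Events.} Events at $\zeta[l]$, $l>j$, have total rate at most $\kappa_\zeta$, and so
contribute $O(\kappa_\zeta)$. The only other events that change $(u,v)$ are those at vertices
$\gamma<\zeta'$. For such an event put $\Delta=N^{|\gamma|-j}r(\phi(a)-u_\gamma)$. Then $\Delta$ has
mean zero under $y_\gamma(\dd a)$, so that terms linear in $\Delta$ drop out, and
\begin{equation}\label{second}
N^{j-|\gamma|}\int\frac{\Lambda^\gamma(\dd r)}{r^2}\int y_\gamma(\dd a)\,\Delta^2
=2N^{|\gamma|-j}\mu^\gamma V_\gamma.
\end{equation}
The sum of \eqref{second} over $\gamma\le\zeta$ is at most $2m_\zeta$, and the sum over
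$\gamma<\zeta'$ is at most $2Nm_{\zeta'}$.

If $\gamma\not\le\zeta$, then $(u,v)$ jumps to $(u,v+\Delta/N)$. The increment of $\Psi$ is a linear
term plus $O(\Delta^2/N^2)$, so these events contribute $O(m_{\zeta'}/N)$.

If $\gamma\le\zeta$, then $(u,v)$ jumps to $(u+\Delta,v+\Delta/N)$. Since
\[
\Psi(u+\Delta,v+\Delta/N)=\Psi(u+\Delta,v)+(\Delta/N)\,\partial_2\Psi(u,v)+O(\Delta^2/N),
\]
we may keep $v$ fixed at a total cost $O(m_\zeta/N)$. The events at $\gamma=\zeta$ then give
$J_\zeta\Psi(\cdot,v)$. For $\gamma<\zeta$ we have $|\Delta|\le1/N$, and hence
\[
\Psi(u+\Delta,v)-\Psi(u,v)=\Delta\,\partial_1\Psi+\tfrac12\Delta^2\,\partial_1^2\Psi+O(\Delta^2/N).
\]
By \eqref{second}, these events give
$\sum_{\gamma<\zeta}N^{|\gamma|-j}\mu^\gamma V_\gamma\,\partial_1^2\Psi+O(m_\zeta/N)$. Together with
Step~2 this is $A_\zeta\,\partial_1^2\Psi+O(m_\zeta/N)$.
\end{proof}

\subsection{The balance of variances}
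\label{ss.balance}

Put $\bar X(t)=X(tN^k)$ and fix $T>0$. For a bounded measurable function $g$ of the state, define the
seminorm
\begin{equation}
\nn{g}=\sup\Big|\EE\Big[H\int_s^tg(\bar X(\tau))\,\dd\tau\Big]\Big|,
\end{equation}
where the supremum is over $0\le s\le t\le T$ and over random variables $|H|\le1$ that are measurable
with respect to $(\bar X(\tau))_{\tau\le s}$. With $\|\cdot\|$ the supremum norm, we have
\begin{equation}\label{semi}
\nn{g}\le\int_0^T\EE|g(\bar X(\tau))|\,\dd\tau\le T\|g\|,\qquad
\nn{N^kLh}\le2\|h\|\quad\text{for }h\in\CF,
\end{equation}
the last bound by the martingale problem.

\begin{lemma}[{\bf Replacement}]\label{l.replace}
$\nn{A_\xi-D_\xi V_\xi}\to0$ as $N\to\infty$. \hfill$\square$
\end{lemma}

\begin{proof}
The proof comes in three steps.

\medskip\noindent
{\bf Step 1: The test function.} Let $\zeta<\xi$ have height $j<k$. The function in \eqref{hintro}
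satisfies $0\le h_\zeta\le1$, and
\[
h_\zeta=\langle y_\zeta,\phi^2\rangle+\Psi(u_\zeta,u_{\zeta'}),\qquad
\Psi(u,v)=-u^2+\tfrac12(u-v)^2.
\]
Here $\partial_1\Psi=-(u+v)$ and $\partial_1^2\Psi=-1$. Apply Lemma~\ref{l.gen} to the first term
(with $\phi^2$ in place of $\phi$ and the polynomial $(u,v)\mapsto u$) and to the second term. This
gives
\[
\begin{aligned}
N^jL\langle y_\zeta,\phi^2\rangle&=c_j\langle y_{\zeta'}-y_\zeta,\phi^2\rangle+O(\eps_\zeta),\\
N^jL\Psi(u_\zeta,u_{\zeta'})&=-c_j(u_{\zeta'}^2-u_\zeta^2)-A_\zeta-\mu^\zeta V_\zeta+O(\eps_\zeta).
\end{aligned}
\]
Adding the two lines, we get $N^jLh_\zeta=-R_\zeta+O(\eps_\zeta)$ with
\begin{equation}\label{R}
R_\zeta=A_\zeta+\mu^\zeta V_\zeta-c_j(V_{\zeta'}-V_\zeta).
\end{equation}
As $N^{j-k}\le1/N$ and $\|R_\zeta\|\le m_\zeta+c_j$, it follows from \eqref{semi} that
\begin{equation}\label{Rbound}
\nn{R_\zeta}\le\min\big\{2/N+CT\eps_\zeta,\ T(m_\zeta+c_j)\big\},
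\end{equation}
with $C$ an absolute constant.

\medskip\noindent
{\bf Step 2: Elimination.} Put $W_\zeta=A_\zeta-D_\zeta V_\zeta$, $b_\zeta=\mu^\zeta+D_\zeta$ and
$p_\zeta=c_j/(c_j+b_\zeta)\in(0,1]$. Then \eqref{R} reads
$(c_j+b_\zeta)V_\zeta=c_jV_{\zeta'}+R_\zeta-W_\zeta$. Therefore
\[
A_\zeta+\mu^\zeta V_\zeta=W_\zeta+b_\zeta V_\zeta
=\Gamma_j(b_\zeta)V_{\zeta'}+p_\zeta W_\zeta+(1-p_\zeta)R_\zeta.
\]
Average over the children $\zeta$ of a vertex $\gamma\le\xi$. By \eqref{Arec} and \eqref{D}, we obtain
the exact identity
\begin{equation}\label{Wrec}
W_\gamma=\frac1N\sum_{\zeta\colon\zeta'=\gamma}\big[p_\zeta W_\zeta+(1-p_\zeta)R_\zeta\big].
\end{equation}
Since $W_\eta=0$ at the leaves, iteration yields
\begin{equation}\label{Wbound}
\nn{W_\xi}\le\sum_{j=0}^{k-1}\Av_\xi\big[\,\nn{R_{U[j]}}\,\big].
\end{equation}

\medskip\noindent
{\bf Step 3: Averaging the errors.} In this step, probability refers to the choice of $U$. For
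$j\le k$,
\[
m_{U[j]}=d_0+\sum_{i\le j}\Av_\xi\big[\mu^{U[i]}\,\big|\,U[j]\big].
\]
Conditional expectations of a uniformly integrable family are uniformly integrable, so $m_{U[j]}$ is
uniformly integrable by Definition~\ref{d.reg}(a). For $j<k$,
\[
\kappa_{U[j]}\le\frac1N\sum_{l=j+1}^k\big(c_l+\ell^{U[l]}\big)+\kappa_\xi,
\]
which tends to zero in probability by Definition~\ref{d.reg}(b) and \eqref{top}. Hence
$\eps_{U[j]}\to0$ in probability. The first bound in \eqref{Rbound} shows that $\nn{R_{U[j]}}\to0$ in
probability, and the second shows that it is uniformly integrable. So the right-hand side of
\eqref{Wbound} tends to zero.
\end{proof}

\subsection{Passage to the limit}
\label{ss.limit}

We first prove Proposition~\ref{p.unique}, by the usual moment argument (compare Bertoin and
Le~Gall~\cite{BL03}).

\begin{proof}[Proof of Proposition~\ref{p.unique}]
Let $f\in C(E^n)$. Obtain $\theta_if$ from $f$ by integrating the $i$-th argument against $\theta$.
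For $I\subseteq\{1,\dots,n\}$, obtain $f^I$ by replacing all arguments with index in $I$ by the one
with index $\min I$. Regard both as elements of $C(E^n)$. Expanding
$((1-r)y+r\delta_a)^{\otimes n}$ in \eqref{G}, we find $GF_f=F_{B_nf}$, where
\[
B_nf=c\sum_{i=1}^n(\theta_if-f)+\sum_{|I|\ge2}
\Big(2d\,1_{\{|I|=2\}}+\int r^{|I|-2}(1-r)^{n-|I|}\Lambda(\dd r)\Big)(f^I-f)
\]
is a bounded operator on $C(E^n)$. In particular, $GF_f$ is continuous. Product functions span a
dense subspace of $C(E^n)$, so a solution $Z$ for $\CA$ is a solution for all $F_f$. The linear
functionals $M_t(f)=\EE[F_f(Z(t))]$ then satisfy $M_t=M_0+\int_0^tM_sB_n\,\dd s$, whence
$M_t=M_0\mathrm{e}^{tB_n}$. Thus every initial law determines the one-dimensional distributions. For
a martingale problem this implies uniqueness in law
\cite[Theorem~4.4.2 and Corollary~4.4.3]{EK86}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.fixed}]
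Write $G=G_\theta^{c_k,d,\Lambda^\xi}$ and $\bar Y(t)=Y_\xi(tN^k)$, and let $u(t)$, $v(t)$ be the
values of $u_\xi$, $u_{\xi'}$ at $\bar X(t)$. Below, $C$ denotes constants that do not depend on $N$.
For $F(y)=\psi(\langle y,\phi\rangle)$ we have
\[
GF(y_\xi)=c_k(\langle\theta,\phi\rangle-u_\xi)\psi'(u_\xi)+dV_\xi\psi''(u_\xi)+J_\xi\psi.
\]
Lemma~\ref{l.gen} with $\Psi(u,v)=\psi(u)$ therefore gives
\begin{equation}\label{compare}
N^kL\psi(u_\xi)=GF(y_\xi)+c_k\big(u_{\xi'}-\langle\theta,\phi\rangle\big)\psi'(u_\xi)
+W\psi''(u_\xi)+O(\eps_\xi),
\end{equation}
where $W=A_\xi-dV_\xi$. By \eqref{top}, $\|W\|\le C$. By Lemma~\ref{l.replace} and $D_\xi\to d$,
$\nn{W}\to0$.

\medskip\noindent
{\bf Step 1: Tightness.} We use the following criterion \cite[Theorems~3.9.1 and 3.9.4]{EK86}. A
sequence of c\`adl\`ag processes $\bar Y^N$ in a compact metric space is tight if, for each $F$ in a
dense algebra of continuous functions, there are progressive processes $\beta^N$, bounded uniformly
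in $N$, such that $F(\bar Y^N(t))-\int_0^t\beta^N(\tau)\,\dd\tau$ is a martingale. The right-hand
side of \eqref{compare} is bounded uniformly in $N$, so the criterion applies with the algebra $\CA$.
The same bound, for $\psi(u)=u$ and $\psi(u)=u^2$, gives
\begin{equation}\label{incr}
\EE\big[(u(t)-u(s))^2\big]=\EE\big[u(t)^2-u(s)^2\big]-2\,\EE\big[u(s)(u(t)-u(s))\big]\le C(t-s)
\end{equation}
for $s\le t$.

\medskip\noindent
{\bf Step 2: The parent stays at $\theta$.} Lemma~\ref{l.gen} with
$\Psi(u,v)=(v-\langle\theta,\phi\rangle)^2$ gives $N^kL\Psi=O(\eps_\xi)$. Hence
\[
\sup_{t\le T}\EE\big[(v(t)-\langle\theta,\phi\rangle)^2\big]
\le\EE\big[(v(0)-\langle\theta,\phi\rangle)^2\big]+CT\eps_\xi\to0.
\]
By \eqref{semi}, the second term on the right-hand side of \eqref{compare} tends to zero in
$\nn{\cdot}$.

\medskip\noindent
{\bf Step 3: The volatility.} In the definition of $\nn{W\psi''(u_\xi)}$, cut $[s,t]$ into $n$ equal
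intervals. On each of them, replace $\psi''(u(\tau))$ by its value at the left endpoint, which can be
absorbed into $H$. Bounding the error by \eqref{incr}, we get
\[
\nn{W\psi''(u_\xi)}\le Cn\,\nn{W}+Cn^{-1/2}.
\]
Let $N\to\infty$ and then $n\to\infty$. The third term in \eqref{compare} thus also tends to zero in
$\nn{\cdot}$.

\medskip\noindent
{\bf Step 4: Identification.} By Steps 2--3, linearity and the martingale problem for $X$,
\begin{equation}\label{mp}
\EE\Big[H\Big(F(\bar Y(t))-F(\bar Y(s))-\int_s^tGF(\bar Y(\tau))\,\dd\tau\Big)\Big]\to0
\end{equation}
for all $F\in\CA$, $s\le t$ and $H=\prod_{i=1}^qH_i(\bar Y(s_i))$ with $s_i\le s$ and
$H_i\in C(\CP(E))$. Let $Z$ be a subsequential limit of $\bar Y$. It has initial law $\pi$. The bound
\eqref{incr} carries over to $Z$, first at its a.s.\ continuity times, which are dense, and then at
all times by right-continuity. So $Z$ has no fixed discontinuities, and the finite-dimensional
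distributions converge along the subsequence. Since $GF$ is continuous, we may pass to the limit in
\eqref{mp}. Hence $Z$ solves the martingale problem for $(G,\CA)$, and Proposition~\ref{p.unique}
identifies its law.
\end{proof}

\section{Averaging over the random environment}
\label{s.env}

In this section we derive Theorem~\ref{t.main} from Theorem~\ref{t.fixed}. We use Wiener's ergodic
theorem (\cite{W39}; see Krengel~\cite[Section~6.2]{K85}): \emph{if $(g_n)_{n\in\N_0^p}$ is a
stationary field of integrable random variables, then its averages over the cubes
$\{0,\dots,N-1\}^p$ converge a.s.\ and in $L^1$.} The vertices of $\T_\infty$ at height $j$ below
$\xi$ are indexed by $\N_0^{|\xi|-j}$, and those in $\T_N$ form such a cube. So the theorem applies to
the averages $\Av_\xi$.

\begin{lemma}[{\bf Self-averaging}]\label{l.env}
\mbox{}
\begin{itemize}
\item[{\rm(a)}] Under {\rm(A1)--(A2)}, the environment is a.s.\ regular.
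\item[{\rm(b)}] Under {\rm(A1)--(A3)}, a.s.\ $D_\xi\to d_{|\xi|}$ for every $\xi\in\T_\infty$.
\hfill$\square$
\end{itemize}
\end{lemma}

\begin{proof}
There are countably many vertices, so we may fix $\xi$. Let $k=|\xi|$.

\medskip\noindent
(a) For $K\in\N$, apply the ergodic theorem at height $j$ to the fields
$\mu^\zeta1_{\{\mu^\zeta>K\}}$ and, when $j\ge1$, $1_{\{\ell^\zeta>K\}}$. The limits of the averages
decrease in $K$. Their expectations tend to zero as $K\to\infty$, by (A2) and \eqref{finite}. So the
limits tend to zero a.s., which is the required uniform integrability and tightness.

\medskip\noindent
(b) For $\gamma\in\T_\infty$ of height $j+1$, let $\gamma_0,\gamma_1,\dots$ be its children, and put
\[
\delta^N_\gamma=\Big|\frac1N\sum_{i=0}^{N-1}\Gamma_j\big(\mu^{\gamma_i}+d_j\big)-d_{j+1}\Big|\le c_j.
\]
By the ergodic theorem the average converges a.s. Its limit does not depend on any finite number of
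terms, so by (A3) it equals its mean, which is $d_{j+1}$ by \eqref{dk}. Thus $\delta^N_\gamma\to0$
a.s. Since $\Gamma_j$ is $1$-Lipschitz, \eqref{D} gives
$|D_\gamma-d_{j+1}|\le\delta_\gamma^N+N^{-1}\sum_{i<N}|D_{\gamma_i}-d_j|$. Iterating, we get
\begin{equation}
|D_\xi-d_k|\le\sum_{j=1}^k\Av_\xi\big[\delta^N_{U[j]}\big].
\end{equation}
To finish we use a device due to Maker~\cite{M40}. For fixed $M$, the field
$\bar\delta^M_\gamma=\sup_{n\ge M}\delta^n_\gamma$ is bounded and stationary on each layer of the
tree. By the ergodic theorem,
\[
\bE\Big[\limsup_{N\to\infty}\Av_\xi\big[\delta^N_{U[j]}\big]\Big]
\le\bE\Big[\lim_{N\to\infty}\Av_\xi\big[\bar\delta^M_{U[j]}\big]\Big]
=\bE\big[\bar\delta^M_{0[j]}\big].
\]
The right-hand side tends to zero as $M\to\infty$ by bounded convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By the strong law of large numbers, a.s.\ $Y_\gamma(0)\to\theta$ for every vertex $\gamma$ of height
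at least $1$. (If the initial field is i.i.d.\ only under its joint law with $\omega$, then this
still holds given $\bP$-a.e.\ $\omega$, by Fubini's theorem.) At a leaf, $Y_\eta(0)=X_\eta(0)$ does
not depend on $N$. By Lemma~\ref{l.env}, for $\bP$-a.e.\ $\omega$ the assumptions of
Theorem~\ref{t.fixed} therefore hold at every $\xi=\eta[k]$, with $d=d_k$.
\end{proof}

\begin{remark}\label{r.tail}
For finite $N$, the sigma-algebra at infinity is defined in \cite{GHK18} by removing balls, which are
finite sets. For $N=\infty$ balls are infinite, and (A3) removes finite sets. This gives the
ergodicity along the children of a vertex that is used in \cite[Section~6.1]{GHK18}, and it is the
only consequence of (A3) that we use. Triviality after removal of infinite balls would not be enough.
Indeed, let $\rho^\zeta=\sigma^{\zeta'}$, with $(\sigma^\gamma)$ i.i.d., positive, non-constant and of
mean $1$. This field has the latter property by Kolmogorov's zero-one law. But for $|\xi|=1$,
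Lemma~\ref{l.env}(a) and Theorem~\ref{t.fixed} give a limit with the \emph{random} volatility
$\Gamma_0(\tfrac12\lambda_0\sigma^\xi+d_0)$ in place of $d_1$. \hfill$\square$
\end{remark}

\begin{thebibliography}{GHKK14}

\bibitem[BL03]{BL03} J.~Bertoin and J.-F.~Le Gall, Stochastic flows associated to coalescent
processes, \emph{Probab. Theory Related Fields} 126 (2003), 261--288.

\bibitem[CCC16]{CCC16} Y.-T.~Chen, J.~Choi and J.T.~Cox, On the convergence of densities of finite
voter models to the Wright-Fisher diffusion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52
(2016), 286--322. arXiv:1311.5786.

\bibitem[CG90]{CG90} J.T.~Cox and A.~Greven, On the long term behavior of some finite particle
systems, \emph{Probab. Theory Related Fields} 85 (1990), 195--237.

\bibitem[DG93]{DG93} D.A.~Dawson and A.~Greven, Multiple time scale analysis of interacting
diffusions, \emph{Probab. Theory Related Fields} 95 (1993), 467--508.

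\bibitem[DGV95]{DGV95} D.A.~Dawson, A.~Greven and J.~Vaillancourt, Equilibria and quasi-equilibria for
infinite collections of interacting Fleming-Viot processes, \emph{Trans. Amer. Math. Soc.} 347 (1995),
2277--2360.

\bibitem[EK86]{EK86} S.N.~Ethier and T.G.~Kurtz, \emph{Markov Processes: Characterization and
Convergence}, Wiley, New York, 1986.

\bibitem[EN80]{EN80} S.N.~Ethier and T.~Nagylaki, Diffusion approximations of Markov chains with two
time scales and applications to population genetics, \emph{Adv. Appl. Probab.} 12 (1980), 14--49.

\bibitem[GH26]{GH26} A.~Greven and F.~den Hollander, Continuum hierarchical Cannings process:
I.~Construction, duality and dichotomy, arXiv:2611.12641.

\bibitem[GHK18]{GHK18} A.~Greven, F.~den Hollander and A.~Klimovsky, The hierarchical Cannings process
in random environment, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 15 (2018), 295--351.
arXiv:1703.03061.

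\bibitem[GHKK14]{GHKK14} A.~Greven, F.~den Hollander, S.~Kliem and A.~Klimovsky, Renormalisation of
hierarchically interacting Cannings processes, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 11 (2014),
43--140. arXiv:1209.1856.

\bibitem[GHO21]{GHO21} A.~Greven, F.~den Hollander and M.~Oomen, Spatial populations with seed-bank:
renormalisation on the hierarchical group, arXiv:2110.02714.

\bibitem[Kre85]{K85} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem[Kur73]{K73} T.G.~Kurtz, A limit theorem for perturbed operator semigroups with applications
to random evolutions, \emph{J. Funct. Anal.} 12 (1973), 55--67.

\bibitem[Mak40]{M40} P.T.~Maker, The ergodic theorem for a sequence of functions, \emph{Duke Math. J.}
6 (1940), 27--30.

\bibitem[PSV77]{PSV77} G.C.~Papanicolaou, D.~Stroock and S.R.S.~Varadhan, Martingale approach to some
limit theorems, in: \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

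\bibitem[Wak01]{W01} J.~Wakeley, The coalescent in an island model of population subdivision with
variation among demes, \emph{Theoret. Popul. Biol.} 59 (2001), 133--144.

\bibitem[Wie39]{W39} N.~Wiener, The ergodic theorem, \emph{Duke Math. J.} 5 (1939), 1--18.

\end{thebibliography}

\end{document}
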